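\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\indeg}{\mathrm{indeg}}
\newcommand{\outdeg}{\mathrm{outdeg}}
\newcommand{\eps}{\varepsilon}
\title{A Short Proof that 1-Planar Graphs are\\ Weak Bar 1-Visibility Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{weak bar 1-visibility graph}, the vertices can be drawn as
horizontal bars so that adjacent bars see each other vertically through at
most one other bar. Evans et al.\ and, independently, Brandenburg proved
that every 1-planar graph is of this kind.

We give a short proof in three steps: turn the crossings into vertices, draw
the resulting planar bipartite graph with touching horizontal and vertical
segments, and lengthen the horizontal segments slightly. The classical planar
fact behind the second step is proved as well, so the argument needs only
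elementary plane topology. We also give short proofs of the two companion
inclusions of Evans et al., which concern quasi-planar graphs and squares of
planar 1-flow networks.
\end{abstract}

\section{Introduction}

There are two natural ways to let a drawing be slightly non-planar. An edge
may be allowed to cross another edge or, in a visibility representation, to
cross a vertex. This paper gives a simple explanation of why the second
freedom is at least as powerful as the first.

A \emph{bar layout} is a finite set of disjoint horizontal segments, called
\emph{bars}. Two bars are \emph{$k$-visible} if some axis-parallel rectangle
of positive width has its bottom side in one of them, has its top side in the
other, and meets at most $k$ further bars. This notion is due to Dean et
al.~\cite{dean}. A graph is a \emph{weak bar $k$-visibility graph} if its
vertices are the bars of a layout in which adjacent bars are $k$-visible. For
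$k=1$ we write \emph{WeB1}.

In a \emph{drawing} of a graph, vertices are points, edges are arcs that
avoid all vertices other than their ends, and two edges share at most one
point, which is a common end or a crossing. A graph is \emph{1-planar} if it
has a drawing in which no edge is crossed twice. It is \emph{quasi-planar} if
it has a drawing without three pairwise crossing edges. A \emph{planar 1-flow
network} is a digraph that has a planar drawing with all edges rising
monotonically and that satisfies $\min\{\indeg(v),\outdeg(v)\}\le 1$ at every
vertex $v$. Its \emph{square} is the undirected graph joining the ends of
every directed path of length one or two.

Sultana et al.~\cite{sultana} conjectured that all 1-planar graphs are WeB1.
The two proofs known to us are those recorded in the
bibliography~\cite{klm}. Evans et al.~\cite{evans} pass to a maximal 1-planar
graph and reroute edges around its crossings. They then use the
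biconnectivity of the uncrossed part, an $st$-orientation, the structure of
the faces of that orientation, and a theorem on visibility representations
with aligned paths. Brandenburg~\cite{brandenburg} puts the 3-connected
components of an augmented graph into a normal form, runs a planar visibility
algorithm, and reinserts the crossings into faces of three types. His method
also yields linear time, quadratic area and at most one crossing per bar,
which we do not pursue. Bekos et al.~\cite{bkr} adapted it to simple optimal
2-planar graphs.

Our contributions are as follows.
(i)~We prove that 1-planar graphs are WeB1 without maximality, rerouting,
connectivity theory, $st$-orientations or a classification of faces. The
proof is a local modification of a segment contact representation, whose
existence we establish by one induction.
(ii)~The same modification handles a larger class, the 5-map graphs.
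(iii)~We give short proofs of the other two inclusions of~\cite{evans}: WeB1
graphs are quasi-planar, and squares of planar 1-flow networks are WeB1.

Several ingredients are borrowed. The contact theorem is due to de Fraysseix,
Ossona de Mendez and Pach~\cite{fop}; see~\cite{hnz} for the intersection
version and~\cite{cku} for another short proof. Our induction is a variant of
the left-to-right treatment of faces in planar visibility
algorithms~\cite{rt,tt}. Encoding a graph by a planar bipartite graph comes
from the theory of map graphs~\cite{cgp}, whose link with 1-planarity is well
known (see~\cite{brandenburg4}). Creating visibilities by lengthening bars is
used in~\cite{brandenburg,sultana}. What we add is the observation that the
contact theorem applies directly to an arbitrary 1-planar drawing, after
which a single lengthening rule serves for all crossings.

\section{Graph classes and contact systems}

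Let $B$ be a planar bipartite graph with sides $V$ and $Z$, in which each
vertex of $Z$ has at most $r$ neighbours. Joining two vertices of $V$
whenever they have a common neighbour gives an \emph{$r$-map
graph}~\cite{cgp}. Section~\ref{se:main} proves the first two inclusions in
\[
\text{1-planar}\ \subseteq\ \text{subgraphs of 4-map graphs}\ \subseteq\
\text{WeB1}\ \subseteq\ \text{quasi-planar}.
\]
Section~\ref{se:qp} proves the third, and Section~\ref{se:flow} treats
squares of planar 1-flow networks. These three sections are independent of
one another.

A \emph{contact system} consists of pairwise disjoint bars and pairwise
disjoint vertical segments, called \emph{posts}, such that no point is
interior to both a bar and a post. Thus \emph{every bar that meets a given
post, except possibly the lowest and the highest, ends on that post.}

\section{Every 1-planar graph is WeB1}\label{se:main}

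\begin{theorem}\label{th:main}
Every 1-planar graph is WeB1.
\end{theorem}

We use the following fact about planar graphs, which is proved in
Section~\ref{se:contact}.

\begin{lemma}[\cite{fop}]\label{le:contact}
For every planar bipartite graph with sides $V$ and $Z$, there is a contact
system with a bar for each $v\in V$ and a post for each $z\in Z$, in which
$v$ meets $z$ exactly when they are adjacent.
\end{lemma}

\begin{proof}[of Theorem~\ref{th:main}]
In a 1-planar drawing of $G=(V,E)$, mark every crossing, and mark one
interior point of every uncrossed edge. Each edge now carries exactly one
mark. Cutting the edges at the marks gives a planar bipartite graph whose
sides are $V$ and the set $Z$ of marks. Every mark has at most four
neighbours, and every edge of $G$ joins two neighbours of some mark. Take the
contact system of Lemma~\ref{le:contact}. It suffices to make the bars that
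meet a common post pairwise 1-visible.

Widen each post by $2\eps$ to either side, forming a \emph{box}. For small
$\eps$ the boxes are disjoint, and each meets only the bars that meet its
post. In every box apply this rule (Figure~\ref{fig:box}):
\begin{quote}
Lengthen the lowest and the highest bar to span the whole box. Lengthen each
other bar to reach $\eps$ beyond the post.
\end{quote}
The bars in a box have different heights, so all bars remain disjoint.

Within distance $\eps$ of the post, all bars of the box are present. Hence
any two of them are 1-visible there, except the lowest and the highest when
there are four bars $v_1,v_2,v_3,v_4$, listed from bottom to top. In that
case $v_2$ originally ended on the post, so it now stops $\eps$ short of one
side of the box. In this gap $v_1$ sees $v_4$ through at most the bar~$v_3$.
\qed
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
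\draw[dotted] (-1,0) rectangle (1,1.8);
\draw[gray,line width=2pt] (0,0)--(0,1.8);
\draw[very thick] (-1.6,0) node[left]{$v_1$}--(0,0);
\draw[very thick] (-1.6,0.6) node[left]{$v_2$}--(0,0.6);
\draw[very thick] (0,1.2)--(1.6,1.2) node[right]{$v_3$};
\draw[very thick] (-1.6,1.8) node[left]{$v_4$}--(1.6,1.8);
\draw[->] (2.5,0.9)--(3.3,0.9);
\begin{scope}[xshift=5.8cm]
\fill[gray!20] (-0.5,0) rectangle (0.5,1.8);
\draw[dotted] (-1,0) rectangle (1,1.8);
\draw[very thick] (-1.6,0) node[left]{$v_1$}--(1,0);
\draw[very thick] (-1.6,0.6) node[left]{$v_2$}--(0.5,0.6);
\draw[very thick] (-0.5,1.2)--(1.6,1.2) node[right]{$v_3$};
\draw[very thick] (-1.6,1.8) node[left]{$v_4$}--(1.6,1.8);
\draw[dashed] (0.75,0)--(0.75,1.8);
\end{scope}
\end{tikzpicture}
\caption{Lengthening the bars at a post. The pair $v_1v_4$ is 1-visible along
the dashed line, and the other five pairs are 1-visible in the shaded strip.}
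\label{fig:box}
\end{figure}

\subsection{Proof of the planar lemma}\label{se:contact}

\begin{lemma}\label{le:faces}
Let $H$ be a plane graph in which every face is bounded by a cycle, and let
$P$ be the path from $s$ to $t$ obtained by removing an edge $st$ from the
outer cycle. There is a contact system with a bar for each vertex and a post
for each inner face, in which a bar meets a post exactly when the vertex lies
on the face. Moreover, the system lies in the half-plane $x\ge0$, and the
segments meeting the line $x=0$ are exactly the bars of $P$, in their order
along $P$ from bottom to top.
\end{lemma}

\begin{proof}
We use induction on the number of inner faces. If there is only one, stack
unit bars in the order of $P$ and join their right ends by a post.

Otherwise, consider the inner faces that have an edge on $P$. The \emph{span}
of such a face is the shortest subpath of $P$ containing all its vertices on
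$P$. Choose a face $f$ whose span $A$ is shortest.

We claim that $A$ lies on the boundary of $f$. Suppose that an edge $e$ of
$A$ does not. Let $A'$ be the subpath of $A$ between the nearest vertices of
$f$ on either side of $e$. It contains no edge of $f$, so it is shorter than
$A$. An arc through $f$ joining the ends of $A'$ encloses, together with
$A'$, the inner face at $e$. The span of that face is therefore contained in
$A'$, contrary to the choice of $f$.

Let $a$ and $b$ be the ends of $A$, and let $Q$ be the other path from $a$ to
$b$ around $f$. By the definition of the span, $Q$ has no interior vertex on
$P$. It is not the edge $st$, since $f$ is not the only inner face. Hence $Q$
runs through the inside of the outer cycle and cuts off $f$. Delete the edges
and the interior vertices of $A$. The remaining graph has the same inner
faces except $f$, and its outer cycle consists of $st$ and the path $P'$
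obtained from $P$ by replacing $A$ with $Q$.

Take the contact system given by induction for this graph and $P'$. On the
line $x=0$, draw the post of $f$ from bar $a$ to bar $b$. It meets exactly
the bars of $Q$. Extend the bars of the vertices common to $P$ and $P'$
leftwards to $x=-1$. Give each interior vertex of $A$ a bar from $x=-1$ to
$x=0$, using new heights between those of $a$ and $b$, in the order of $A$.
The new post now meets exactly the bars of the vertices on $f$, and all of
these except $a$ and $b$ end on it. No other contact has been created.
Translating the system one unit to the right completes the induction.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{le:contact}]
Draw the graph without crossings and with polygonal edges. Thicken the star
formed by each $z\in Z$ and its edges to a thin simple polygon $D_z$ that has
the neighbours of $z$ as corners and contains no other vertex of $V$. If the
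polygons are thin enough, they meet only at common neighbours. Enclose
everything in a large triangle, and triangulate the part of it outside the
polygons, using all vertices of $V$ as corners. The polygons and triangles
are the inner faces of a plane graph as in Lemma~\ref{le:faces}. In its
contact system, keep only the bars of $V$ and the posts of the faces $D_z$.
\qed
\end{proof}

\subsection{Posts with more than four bars}

Theorem~\ref{th:main} is now fully proved. A graded version of its rule gives
more.

\begin{theorem}\label{th:map}
For every $k\ge0$, every $(2k+3)$-map graph is a weak bar $k$-visibility
graph. In particular, 5-map graphs are WeB1.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{le:contact} and widen the posts by $(k+2)\eps$ to either
side, with $\eps$ small as before. Consider one post, and take its abscissa
to be $0$. Number its bars from bottom to top by consecutive integers in
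$[-k-1,k+1]$. Lengthen bar $p$ just enough to cover all abscissas with
$|x|\le(|p|+1)\eps$.

Consider bars $i<j$. Unless $i<0<j$, at most $k$ bars lie between them, and
they are $k$-visible near the post. If $i<0<j$, put $m=\min\{-i,j\}$ and
$M=\max\{-i,j\}$. Then $m+M-1$ bars lie between them. Among these, the $2m-1$
bars with $|p|<m$ originally ended on the post, and at least $m$ of them came
from the same side, say the left. Those bars miss the strip
$m\eps<x<(m+1)\eps$, which $i$ and $j$ both span. In this strip at most
$M-1\le k$ bars separate $i$ from $j$.
\qed
\end{proof}

For $k=1$ the number five cannot be increased. Subdivide every edge of a
plane $K_4$ once, and join any two vertices that share one of the four
hexagonal faces. Only the three pairs of midpoints of opposite edges remain
non-adjacent. This 6-map graph has $10$ vertices and $42$ edges, whereas a
WeB1 graph on $n\ge5$ vertices has at most $6n-20$ edges~\cite{dean}.

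\section{Every WeB1 graph is quasi-planar}\label{se:qp}

\begin{theorem}
Every WeB1 graph is quasi-planar.
\end{theorem}

As in~\cite{evans}, we put the vertices at the left ends of their bars and
let the edges follow lines of sight. Unlike there, an edge goes straight
through the bar that it crosses, which removes the need for detours.

\begin{proof}
Fix a layout for the graph. A \emph{sightline} of an edge is a vertical
segment that joins its two bars, meets at most one further bar, and does not
have the abscissa of an endpoint of any bar. It is \emph{direct} if it meets
no further bar. A sightline can be moved slightly sideways without changing
the bars that it meets.

We choose a sightline for every edge $e$, at distinct abscissas $x(e)$. First
choose arbitrarily for the edges that have no direct sightline. Then give
each remaining edge a direct sightline, to the left of every abscissa from
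the first round at which this edge has a direct sightline. This ensures:
\begin{itemize}
\item[$(*)$] If the sightline of $e=uw$ passes through bar $v$, and $f$ is an
edge $uv$ or $vw$, then $x(f)<x(e)$.
\end{itemize}

Thicken the bars slightly upwards and downwards into disjoint rectangles, and
put each vertex at the left end of its bar. Draw each edge as a
\emph{trunk}, namely the part of its sightline between the rectangles of its
ends, and two straight \emph{legs} joining the trunk to these ends. Trunks
are disjoint, and legs meet one another only at vertices. The trunk of $e$
meets a leg of another edge $f$ exactly when it passes through the rectangle
containing that leg and $x(e)<x(f)$.

So if $e$ and $f$ cross and $x(e)<x(f)$, then they cross only once, and the
unique bar that $e$ passes through is an end of $f$. By $(*)$, adjacent edges
do not cross. Now suppose that three edges cross pairwise. The one with the
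leftmost sightline passes through a bar that is an end of both the others.
Those two are then adjacent and do not cross, a contradiction.
\qed
\end{proof}

\section{The square of every planar 1-flow network is WeB1}\label{se:flow}

\begin{theorem}
The square of every planar 1-flow network is WeB1.
\end{theorem}

As in~\cite{evans}, the point is that a sole incoming or outgoing edge can
occupy the full width of a bar. We arrange this directly, without augmenting
the network. We use the standard fact that an upward planar digraph has an
upward planar drawing with straight edges~\cite{dt}. We also use the
following lemma, which is essentially the ordering argument of Guibas and
Yao~\cite{gy}.

\begin{lemma}\label{le:order}
Any finite family of disjoint, strictly rising arcs can be numbered so that,
at every height, the numbers increase from left to right.
\end{lemma}

\begin{proof}
By induction it suffices to find an arc that has no other arc to its left at
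any height. Call an arc \emph{exposed} if it is leftmost at the height of its
top end. The leftmost arc at the greatest height is exposed. Let $c$ be an
exposed arc with lowest top end, and suppose that some arc is to its left at
some height. Disjoint arcs keep their order throughout their common range of
heights, so there is a greatest such height $h$, and it is below the top of
$c$. The leftmost arc at height $h$ must end there, by the maximality of $h$.
It is thus exposed and has a lower top end than $c$, a contradiction.
\qed
\end{proof}

\begin{proof}[of the theorem]
Take an upward planar straight-line drawing, perturbed so that the vertices
have distinct heights. Replace each vertex by a short bar centred on it.
Divide this bar into equal intervals, one for each outgoing edge in
left-to-right order. Do the same, independently, for the incoming edges.
Replace each edge by the trapezoid between its two intervals. If the bars are
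short enough, the trapezoids have disjoint interiors and meet only the bars
of their own ends.

In each trapezoid, draw all segments joining interior points that divide its
two intervals in the same ratio. These segments link up at the bars into
disjoint rising arcs, which we call \emph{strands}. For each edge $uv$, some
strand meets the bars $u,v$ consecutively. For each directed path $uvw$, one
of the intervals of $uv$ and $vw$ on bar $v$ is the whole bar, so some strand
meets $u,v,w$ consecutively. Keep one such strand for every edge of the
square, and number the kept strands $1,2,\dots$ by Lemma~\ref{le:order}.

Give each non-isolated vertex a new bar at its old height, from $x=i$ to
$x=j+1$, where $i$ and $j$ are the least and greatest numbers of strands
meeting its old bar. Put the bars of isolated vertices far away. If
$i\le\ell\le j$ and strand $\ell$ has a point at the height of this bar, then
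that point lies weakly between strands $i$ and $j$, hence on the old bar. So,
within the range of heights of strand $\ell$, the strip $\ell<x<\ell+1$ meets
exactly the bars that the strand met. The ends of every edge of the square
are therefore 1-visible.
\qed
\end{proof}

\section{Conclusion and open problems}

A crossing can be treated as a post that touches four bars, and four such
bars can always be made pairwise 1-visible. This proves that 1-planar graphs
are WeB1, and the same reasoning represents $(2k+3)$-map graphs with
$k$-visibility. The number $2k+3$ is best possible for $k=1$. Is it best
possible for every $k\ge2$?

\end{document}
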